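# Irreducible radical embeddings of uniserial modules: a short proof of Boldt's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boldt conjectured a combinatorial criterion for the embedding $JU\hookrightarrow U$ to be irreducible, where $U$ is a uniserial module over a triangular algebra with radical $J$. Boldt and Mojiri proved it for monomial and for multiserial algebras. We prove it for all triangular algebras. It follows from a criterion valid over every finite-dimensional algebra, whose proof takes less than a page and uses a single test module. We also deduce Boldt and Mojiri's bound on the number of middle terms of an almost split sequence ending in a uniserial module.

## 1. Introduction

Throughout, $\Lambda$ is a finite-dimensional algebra over an arbitrary field $k$, with radical $J$. Modules are finite-dimensional, and are left modules unless stated otherwise. A homomorphism is *irreducible* if it is neither a split monomorphism nor a split epimorphism, and in each of its factorizations $\psi\varphi$ either $\varphi$ is a split monomorphism or $\psi$ is a split epimorphism.

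Suppose $\Lambda=k\Gamma/I$, with $\Gamma$ a finite quiver and $I$ admissible. Paths are composed from right to left, $s$ and $t$ denote source and target, and $e_v$ is the idempotent at the vertex $v$. Following [HZ], a *mast* of a uniserial module $U$ of length $n$ is a path $p$ of length $n-1$ with $pU\ne0$.

The algebra is *triangular* if $\Gamma$ has no oriented cycles. In that case write the mast as
$$1\xrightarrow{\alpha_1}2\xrightarrow{\alpha_2}\cdots\xrightarrow{\alpha_{n-1}}n,$$
and put $p_i=\alpha_{i-1}\cdots\alpha_1$ and $q_i=\alpha_{n-1}\cdots\alpha_i$. Thus $p=q_ip_i$, with $p_1=e_1$ and $q_n=e_n$. Define three sets of arrows:

- $B$: the arrows from $\{1,\dots,n-1\}$ to a vertex not on $p$;
- $C$: the arrows from a vertex not on $p$ to $\{2,\dots,n\}$;
- $D$: the arrows, other than the $\alpha_i$, with both ends on $p$.

The following statement is [B, Conjecture 1.2.1] and [BM, Conjecture 3.2].

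**Theorem 1.** *Let $\Lambda$ be triangular and let $U$ be uniserial with mast $p$. Then $JU\hookrightarrow U$ is irreducible if and only if $U$ is not simple and the following conditions hold.*

**(a)** *$\beta p_{s(\beta)}\in Jp$ for all $\beta\in B$, and $\delta p_{s(\delta)}\in k\,p_{t(\delta)}$ for all $\delta\in D$.*

**(b)** *There is a set $R\subseteq J$ such that $\{rp+J^2p: r\in R\}$ is a basis of $Jp/J^2p$ and*

- **(i)** *for each $\gamma\in C$ there is $w\in pJ$ with $r\,q_{t(\gamma)}\gamma=rw$ for all $r\in R$;*
- **(ii)** *$r\,q_{t(\delta)}\delta\in k\,r\,q_{s(\delta)}$ for all $\delta\in D$ and $r\in R$.*

### Previous results

The best previous results I know of are those of Boldt and Mojiri [BM], based on their theses. Numbering refers to the arXiv version. They prove:

- that (a) and (b) are sufficient;
- that (a) is necessary, and more generally that irreducibility forces $U\cong\Lambda e_{s(p)}/Jp$ whenever $p$ does not start with an oriented cycle (Theorem 3.5);
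- that (b) is necessary for monomial algebras (Theorem 5.1).

They also treat the necessity of (b) when $\dim J\alpha_{n-1}/J^2\alpha_{n-1}\le1$, and hence for left multiserial algebras (Theorem 4.3, Corollary 4.6). They leave the necessity of (b) open in general.

### What is new

We prove Theorem 1 in full, by a shorter argument than those given for its special cases. The necessity proofs in [BM] build nine separate factorizations, use the parametrization of uniserial modules from [HZ], and treat the field with two elements separately. Here one test module gives (a) and (b) together, over any field.

Section 2 proves a criterion for arbitrary finite-dimensional algebras (Theorem 2). Section 3 rewrites it in terms of arrows, which gives Theorem 1. Both sections are self-contained.

Section 4 recovers the particular formulations in [BM]. It removes the hypothesis on cycles from their Theorem 3.5, makes a necessary small correction to the wording of their Theorem 4.3, and proves their bound on middle terms (Theorem 6.5). No result of [BM] is used.

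## 2. A criterion over any finite-dimensional algebra

Let $U$ be uniserial of length $n\ge2$. Choose primitive idempotents $e,f$ and elements $p\in fJ^{n-1}e$ and $x\in eU$ with $px\ne0$. For $\Lambda=k\Gamma/I$, any mast can serve as $p$.

Let $W=\operatorname{Hom}_k(U,k)$, a uniserial right module, and choose $y\in Wf$ with $y(px)\ne0$. Since $J^n$ annihilates $U$ and $W$, we have $x\notin JU$ and $y\notin WJ$. So $x$ generates $U$, $y$ generates $W$, and $yp$ generates $\operatorname{soc}W\cong e\Lambda/eJ$. Put
$$K=\{a\in\Lambda e: ax=0\},\qquad N=\{b\in f\Lambda: yb=0\}.$$
Then $U\cong\Lambda e/K$, $W\cong f\Lambda/N$, and
$$Jp\subseteq J^ne\subseteq K. \tag{1}$$

We regard a tuple $\mathbf r=(r_1,\dots,r_l)$ of elements of $\Lambda$ as an element of the right module $\Lambda^l$. The empty tuple is allowed.

**Theorem 2.** *The embedding $JU\hookrightarrow U$ is irreducible if and only if there is a tuple $\mathbf r$ of elements of $Jf$ such that*
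$$K=Jp=\sum_i\Lambda r_ip\qquad\text{and}\qquad \mathbf rN\subseteq\mathbf rpJ. \tag{2}$$

We use the following observation of Auslander and Reiten ([AR]; see also [ARS, §V.5]), and include its proof.

**Lemma.** *Let $0\to A\xrightarrow{\iota}U\xrightarrow{\pi}S\to0$ be a nonsplit exact sequence. Then $\iota$ is irreducible if and only if, for every map $g:X\to S$, either $\pi$ factors through $g$ or $g$ factors through $\pi$.*

*Proof.* Consider commutative diagrams with exact rows
$$\begin{array}{ccccccccc}
0&\to&A&\xrightarrow{\ \varphi\ }&V&\longrightarrow&X&\to&0\\
&&\Vert&&\ \downarrow{\scriptstyle\psi}&&\ \downarrow{\scriptstyle g}\\
0&\to&A&\xrightarrow{\ \iota\ }&U&\xrightarrow{\ \pi\ }&S&\to&0.
\end{array}$$
Every factorization $\iota=\psi\varphi$ occurs in such a diagram, by taking cokernels. So does every map $g$, by taking the pullback. In any such diagram the right square is a pullback. Hence $\psi$ has a section exactly when $\pi$ factors through $g$, and the top row splits exactly when $g$ factors through $\pi$. ∎

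*Proof of Theorem 2.* Apply the lemma with $A=JU$, and dualize. The dual of $\pi$ is the inclusion $\operatorname{soc}W\hookrightarrow W$. A map from $\operatorname{soc}W$ to a right module $M$ is given by the image of $yp$, which can be any $m\in Me$ with $mJ=0$. So irreducibility is equivalent to the following condition.

> $(*)$ For every right module $M$ and every $m\in Me$ with $mJ=0$, there is a map $M\to W$ sending $m$ to $yp$, or a map $W\to M$ sending $yp$ to $m$.

**Necessity.** Assume $(*)$. Let $\mathbf a=(a_1,\dots,a_l)$ be a tuple of generators of the left ideal $K$, and take
$$M=\Lambda^l/\mathbf aJ,\qquad m=\mathbf a+\mathbf aJ.$$
Then $m\in MK\subseteq Me$ and $mJ=0$. Every element of $WK$ vanishes at $x$, whereas $yp$ does not. So no map $M\to W$ sends $m$ to $yp$.

By $(*)$, some map $W\to M$ sends $yp$ to $m$. Let $\mathbf r\in(\Lambda f)^l$ represent the image of $y$. Then
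$$\mathbf rN\subseteq\mathbf aJ\qquad\text{and}\qquad \mathbf rp=\mathbf au\ \text{ for some }u\in1+J.$$
Since $u$ is a unit, $\mathbf aJ=\mathbf rpJ$. This gives the inclusion in (2).

Since $u^{-1}\in1+J$ and $pJx=0$, we have $r_ipx=r_ipu^{-1}x=a_ix=0$. The annihilator of $px$ in $\Lambda f$ is a proper submodule, so $r_i\in Jf$. Therefore
$$Ku=\sum_i\Lambda r_ip\subseteq Jp\subseteq K.$$
As $\dim Ku=\dim K$, equality holds throughout.

**Sufficiency.** Assume (2), and let $M$ and $m$ be as in $(*)$.

If $m\in MK$, then $m=zp$ for some $z=\sum_i m_ir_i$ with $m_i\in M$. By (2), $zN\subseteq zpJ=mJ=0$. So $y\mapsto z$ defines a map $W\to M$, and it sends $yp$ to $m$.

If $m\notin MK$, then by (1) the class $\bar m$ of $m=me$ in $M/MJ^n$ is nonzero. It therefore generates a copy of $e\Lambda/eJ$. By (1) and (2), $U\cong\Lambda e/J^ne$ is projective over $\Lambda/J^n$, so $W$ is injective over $\Lambda/J^n$. Hence $\bar m\mapsto yp$ extends to a map $M/MJ^n\to W$. This proves $(*)$. ∎

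The two cases in the sufficiency proof are a dual, coordinate-free form of the two cases in [BM, §3]. The test module is an extension of the Auslander–Bridger transpose of $U$: up to projective summands, that transpose is $M/m\Lambda=\Lambda^l/\mathbf a\Lambda$.

## 3. Proof of Theorem 1

If $U$ is simple, the embedding $0\to U$ splits. So let $n\ge2$, and use the notation of Section 2 with $e=e_1$ and $f=e_n$.

The vectors $p_ix\in e_iU$ form a basis of $U$. For an arrow $\delta:i\to j$ in $D$, define $c_\delta\in k$ by $\delta p_ix=c_\delta p_jx$. Since there are no oriented cycles,
$$e_iJe_n=0=e_1Je_i\qquad(1\le i\le n). \tag{3}$$

**Step 1: condition (a) is equivalent to $K=Jp$.**

Suppose $K=Jp$. For $\beta\in B$ the path $\beta p_{s(\beta)}$ kills $x$, so it lies in $Jp$. For $\delta:i\to j$ in $D$, the element $\delta p_i-c_\delta p_j$ lies in $e_jK=e_jJp=0$. Thus (a) holds, with
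$$\delta p_i=c_\delta p_j. \tag{4}$$

Conversely, (a) shows that $Jp+\sum_i kp_i$ is closed under left multiplication by arrows and vertices. It contains $e_1$, so it equals $\Lambda e_1$. Hence $\dim\Lambda e_1/Jp\le n=\dim U$, and $K=Jp$ by (1).

**Step 2: the right ideal $N$ is generated by**
$$pJ,\qquad q_{t(\gamma)}\gamma\quad(\gamma\in C),\qquad q_{t(\delta)}\delta-c_\delta q_{s(\delta)}\quad(\delta\in D). \tag{5}$$

These elements of $e_n\Lambda$ annihilate $U$, so they generate a right ideal $N'\subseteq N$. An arrow ending on $p$ either ends at $1$, is one of the $\alpha_i$, or lies in $C\cup D$. So $N'+\sum_i kq_i$ is closed under right multiplication by arrows and vertices. It contains $e_n$, so it equals $e_n\Lambda$. Hence $\dim e_n\Lambda/N'\le n=\dim W$, and $N'=N$.

**Step 3: comparison of (2) with (b).**

For a tuple $\mathbf r$ in $Je_n$, the inclusion $\mathbf rN\subseteq\mathbf rpJ$ can be checked on the generators (5). The first family imposes no condition. The second gives exactly (i) for the entries of $\mathbf r$. Since $pJe_{s(\delta)}=0$ by (3), the third gives
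$$r\,q_{t(\delta)}\delta=c_\delta\,r\,q_{s(\delta)}\quad\text{for all }\delta\in D\text{ and all entries }r\text{ of }\mathbf r. \tag{6}$$

Suppose the embedding is irreducible, and take $\mathbf r$ as in Theorem 2. Then (a) holds by Step 1. The elements $e_vr_i$, for all vertices $v$ and all $i$, satisfy (i) and (6). The classes of the $e_vr_ip$ span $Jp/J^2p$ over $k$. Selecting a basis from these classes gives a set $R$ as in (b).

Conversely, assume (a) and (b). Keep one $r\in R$ for each basis vector, and let $\mathbf r$ list the elements $re_n$. Step 1 and Nakayama's lemma give $K=Jp=\sum_i\Lambda r_ip$. By (ii), for each $\delta:i\to j$ in $D$ and each entry $r$ there is a scalar $c$ with $rq_j\delta=c\,rq_i$. Multiplying on the right by $p_i$ and using (4) gives $c_\delta\,rp=c\,rp$. As $rp\neq0$, we get $c=c_\delta$. So (i) and (6) hold, and the embedding is irreducible by Theorem 2. ∎

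## 4. Consequences

### 4.1. Algebras with oriented cycles

We recall some terminology from [HZ, BM]. A *route* on $p$ is a path starting at $s(p)$ whose vertex sequence is a subsequence of that of $p$. The other paths starting at $s(p)$ are *non-routes*.

A *detour* $(\alpha,u)$ consists of an initial segment $u$ of $p$ and an arrow $\alpha$ such that the path $\alpha u$ is not an initial segment of $p$, but some initial segment $v$ longer than $u$ ends at $t(\alpha)$. The detour is *inessential* if $\alpha u$ is, in $\Lambda$, a linear combination of such segments $v$ and of non-routes.

The next statement contains [BM, Proposition 3.3 and Theorem 3.5], with no hypothesis on cycles.

**Corollary 3.** *In the setting of Section 2, suppose $JU\hookrightarrow U$ is irreducible. Then $K=Jp=J^ne$, and $Je/J^2e$ is simple. If $\Lambda=k\Gamma/I$ and $p$ is a mast, then all non-routes on $p$ lie in $Jp$ and all detours on $p$ are inessential.*

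*Proof.* By (1) and (2), $K=Jp=J^ne\subseteq J^2e$. So $Je/J^2e\cong JU/J^2U$ is simple.

Let $q$ be a path with $qx\ne0$. Its successive initial segments carry $x$ into strictly deeper radical layers of $U$. These layers are the simple modules at the successive vertices of $p$, so $q$ is a route. Thus every non-route lies in $K=Jp$.

For a detour $(\alpha,u)$, the vector $\alpha ux$ is a linear combination $\sum c_vvx$, over the initial segments $v$ that are longer than $u$ and end at $t(\alpha)$. So $\alpha u-\sum c_vv\in K=Jp$. This space is spanned by paths longer than $p$, and they are non-routes. ∎

### 4.2. Monomial algebras

**Corollary 4** ([BM, Theorem 5.1]). *If $\Lambda$ is triangular and $I$ is generated by paths, then (a) and (b) are respectively equivalent to:*

- **(a′)** *$\eta\,p_{s(\eta)}=0$ for all $\eta\in B\cup D$;*
- **(b′)** *$\beta'q_{t(\eta)}\eta=0$ for all $\eta\in C\cup D$ and all arrows $\beta'$ with $\beta'p\ne0$.*

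*Proof.* The nonzero paths form a basis of $\Lambda$. For $\beta\in B$, the path $\beta p_{s(\beta)}$ does not begin with $p$. For $\delta\in D$, the paths $\delta p_{s(\delta)}$ and $p_{t(\delta)}$ are distinct. So (a) is equivalent to (a′).

The nonzero paths $\beta'p$, with $\beta'$ an arrow, give a basis of $Jp/J^2p$. So (b′) implies (b), with these arrows as $R$ and with $w=0$.

Conversely, assume (b) and let $\beta'p\ne0$. Some $r\in R$ has a nonzero coefficient at $\beta'$. If the path $\beta'q_{t(\eta)}\eta$ were nonzero, it would occur in $rq_{t(\eta)}\eta$. For $\eta\in C$ this contradicts (i), because the path avoids the vertex $1$. For $\eta\in D$ it contradicts (ii), because its first arrow is not $\alpha_{s(\eta)}$. ∎

### 4.3. The multiserial case, and a correction

The conjecture for left multiserial triangular algebras [BM, Corollary 4.6] is a special case of Theorem 1. So is the conjecture under the hypothesis $\dim J\alpha_{n-1}/J^2\alpha_{n-1}\le1$.

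Under that hypothesis, [BM, Theorem 4.3] states (b) with $R$ empty or consisting of a single *arrow*. For a fixed presentation this is slightly too strong.

**Example.** Take arrows $\alpha:1\to2$, $\gamma:3\to2$ and $\beta_1,\beta_2:2\to4$, with relations
$$\beta_2\alpha=0,\qquad\beta_1\gamma=\beta_2\gamma.$$
Let $U$ have mast $p=\alpha$. Then $B=D=\varnothing$, $C=\{\gamma\}$, $pJ=0$ and $Jp=k\beta_1\alpha$. The set $R=\{\beta_1-\beta_2\}$ satisfies (b), so $JU\hookrightarrow U$ is irreducible. No single arrow satisfies (b), since $\beta_2p=0$ and $\beta_1\gamma\ne0$.

The statement becomes correct if one arrow of the presentation may be changed.

**Corollary 5.** *Let $\Lambda$ be triangular, and suppose that $JU\hookrightarrow U$ is irreducible, $Jp\ne0$ and $\dim J\alpha_{n-1}/J^2\alpha_{n-1}\le1$. After changing the element of $\Lambda$ that represents one arrow $\beta'$ starting at $n$, condition (b) holds with $R=\{\beta'\}$. No change is needed if no arrow of $C\cup D$ ends at $n$.*

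*Proof.* Put $\alpha=\alpha_{n-1}$. The space $Jp/J^2p$ is a nonzero quotient of $J\alpha/J^2\alpha$. So Step 3 gives $R=\{r\}$ with $r\in e_vJe_n$ for some vertex $v$. Since $rp\notin J^2p$, some arrow $\beta':n\to v$ with $\beta'p\notin J^2p$ has a nonzero coefficient in $r$ modulo $J^2$. Then $r$ and the remaining arrows give a basis of $J/J^2$, so $r$ can replace $\beta'$ in the presentation.

By Nakayama's lemma, $J\alpha=\Lambda\beta'\alpha$. Since $e_v\Lambda e_v=ke_v$, the element $r\alpha$ is a nonzero scalar multiple of $\beta'\alpha$. If no arrow of $C\cup D$ ends at $n$, then $r$ enters (b) only through $r\alpha$, so the original arrow $\beta'$ works. ∎

### 4.4. Middle terms of almost split sequences

Let $\Lambda$ again be any finite-dimensional algebra. For a nonprojective uniserial module $U$, let $\alpha(U)$ be the number of indecomposable summands of $E$ in the almost split sequence
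$$0\to\tau U\to E\to U\to0.$$
We use two standard facts.

- The restriction of $E\to U$ to each indecomposable summand of $E$ is irreducible [ARS, §V.5].
- If $K$ is the kernel of a projective cover of $U$, then $\operatorname{soc}\tau U\cong K/JK$ [ARS, Proposition IV.1.11].

The following is [BM, Theorem 6.5], with the multiserial hypothesis imposed only on the projective cover of $U$. The idea of counting socle lengths comes from [BM, §6].

**Corollary 6.** *Let $U$ be a nonprojective uniserial module with projective cover $\Lambda e$. If $Je$ is a sum of $m$ uniserial modules, then $\alpha(U)\le\max(m,2)$.*

*Proof.* Write $U=\Lambda e/K$ and let $d$ be the length of $K/JK$. The partial sums of the $m$ uniserial modules filter $Je$ with $m$ factors, each uniserial or zero. Intersecting with $K$ gives a filtration of $K$ of the same kind, so $d\le m$. Since the socle functor is left exact,
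$$\alpha(U)\le\operatorname{length}(\operatorname{soc}E)\le d+1.$$

It remains to treat the case $\alpha(U)=d+1$. Then every indecomposable summand of $E$ has simple socle, and $\operatorname{soc}E\to\operatorname{soc}U$ is nonzero. So for some indecomposable summand $E'$, the irreducible map $E'\to U$ is injective. It factors through $JU$, and $E'\to JU$ must be a split monomorphism. As $JU$ is uniserial, $E'\to JU$ is an isomorphism.

Thus $U$ is not simple and $JU\hookrightarrow U$ is irreducible. By Corollary 3, $Je$ has simple top, so it equals one of the uniserial modules of which it is the sum. Hence $d\le1$ and $\alpha(U)\le2$. ∎
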